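\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremX}{Theorem}
\renewcommand{\thetheoremX}{\Alph{theoremX}}

\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}
\def\AA{\mathbb{A}}\def\GG{\mathbb{G}}\def\LL{\mathbb{L}}\def\TT{\mathbb{T}}
\def\O{\mathcal{O}}\def\hO{\widehat{\mathcal{O}}}\def\N{\mathcal{N}}\def\m{\mathfrak{m}}
\def\T{\mathrm{T}}\def\DR{\mathrm{DR}}\def\Fil{\mathrm{Fil}}\def\Gr{\mathrm{Gr}}
\def\Symp{\mathrm{Symp}}\def\pSymp{\mathrm{pSymp}}\def\ad{\mathrm{ad}}
\def\Spec{\mathrm{Spec}}\def\Tot{\mathrm{Tot}}\def\fib{\mathrm{fib}}
\def\Sym{\mathrm{Sym}}\def\Map{\mathrm{Map}}\def\RHom{\mathrm{RHom}}\def\Lift{\mathrm{Lift}}
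\def\sF{\mathscr{F}}\def\sQ{\mathscr{Q}}\def\sZ{\mathscr{Z}}\def\sD{\mathscr{D}}
\def\tN{\widetilde{N}}

\begin{document}

\title{Shifted symplectic pushforwards without locking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Park constructed pushforwards of shifted symplectic fibrations whose forms are locked. We remove both the locking and the geometricity hypotheses. Once non-algebraic objects are allowed, the pullback of ordinary symplectic fibrations along a morphism of derived Artin stacks has an adjoint if and only if the relative cotangent complex is perfect.

If only Artin stacks are allowed, there is a critical shift, computed from completed local rings, below which the adjoint exists and above which it does not. We decide the critical shift itself for flat morphisms of schemes, for classifying stacks, and for all morphisms of smooth varieties.
\end{abstract}

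\maketitle

\section*{Introduction}

The subject of this paper is the pullback functor
\[p^*:\Symp_{B,d}\to\Symp_{U,d}\]
along a morphism $p:U\to B$. Here $\Symp_{B,d}$ is the category of $d$-shifted symplectic fibrations over $B$ in the sense of \cite{PTVV}, with Lagrangian correspondences as morphisms. We ask when $p^*$ has an adjoint. Reversing correspondences interchanges left and right adjoints, so the side does not matter.

The main theorem of Park \cite[Thm.~A]{Par} gives an adjoint under two hypotheses. The morphism $p$ is geometric and finitely presented, and all forms are \emph{$w$-locked}: their de Rham classes are identified with a fixed shifted function $w$ on $B$. For ordinary closed forms, his construction needs a moment map, which may be missing or non-unique \cite[Rem.~2.3.3]{Par}.

We show that neither hypothesis is needed in the non-geometric setting of Calaque--Safronov \cite{CS}. Call a morphism of derived stacks \emph{admissible} if it is infinitesimally cohesive and has a perfect relative cotangent complex. Replacing finitely presented morphisms by admissible ones gives a larger category $\Symp^\ad_{B,d}$ (\S\ref{ss:cat}).

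\begin{theoremX}[Symplectic pushforwards]\label{A}
Let $p:U\to B$ be a morphism of derived stacks and $d\in\Z$.
\begin{enumerate}
\item If $p$ is admissible, then $p^*:\Symp^\ad_{B,d}\to\Symp^\ad_{U,d}$ has an adjoint $p_*$. The same holds for $w$-locked forms, and then $p_*$ extends the functor of \cite{Par} when $p$ is finitely presented.
\item Conversely, if $U$ and $B$ are derived Artin stacks and $p^*:\Symp^\ad_{B,d}\to\Symp^\ad_{U,d}$ has an adjoint, then $\LL_{U/B}$ is perfect, so $p$ is admissible.
\end{enumerate}
\end{theoremX}

Instead of choosing a moment map on $N\in\Symp^\ad_{U,d}$, we pass to a formally \'etale stack $\tN\to N$ carrying a tautological one. The pushforward is the zero locus of
\[\mu:\tN\to\T^*_{U/B}[d+1].\]

\subsection*{The Artin range}
The stack $\tN$ need not be algebraic. To say when the original categories already contain an adjoint, we use the derived completed local rings
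\[\hO_{U,u}:=\DR(\{u\}/U),\qquad u\in U(\C),\]
defined by Hodge-completed de Rham cohomology. For a classical scheme this is the usual completed local ring. For $U=BG$, with $G$ an algebraic group, it is the Chevalley--Eilenberg complex of the Lie algebra $\mathfrak g$. Put
\[\delta(p):=\inf\left\{i\in\Z: H^i(\hO_{B,p(u)})\to H^i(\hO_{U,u})\text{ is not bijective for some }u\right\}\in\Z\cup\{\pm\infty\}.\]

\begin{theoremX}[Artin range]\label{B}
Let $p:U\to B$ be a finitely presented morphism of derived Artin stacks of finite type over $\C$. The functor $p^*:\Symp_{B,d}\to\Symp_{U,d}$
\begin{enumerate}
\item has an adjoint if $d\le\delta(p)-3$;
\item has no adjoint if $d\ge\delta(p)-1$.
\end{enumerate}
\end{theoremX}

Part (2) excludes every adjoint, and not only the one in Theorem \ref{A}. Both behaviours occur at the \emph{critical shift} $d=\delta(p)-2$, so neither bound can be improved.

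\begin{theoremX}[Critical shift]\label{C}
Keep the setting of Theorem \ref{B}.
\begin{enumerate}
\item If $p$ is flat and $B$ is classical, the adjoint exists for all $d\le-2$. If moreover $U,B$ are schemes, it exists if and only if $d\le-2$ or $p$ is \'etale.
\item If $p$ is $BG\to\Spec(\C)$ for a smooth group stack $G$, the adjoint exists if and only if $d\le\delta(p)-2$.
\item If $U,B$ are smooth connected varieties, the adjoint exists if and only if
\begin{itemize}
\item $p$ is \'etale, or
\item $d\le-3$, or
\item $d=-2$ and $p$ is dominant or constant.
\end{itemize}
\end{enumerate}
\end{theoremX}

For an algebraic group $G$, part (2) says that symplectic reduction by $G$ exists as an adjoint functor exactly when $H^i(\mathfrak g)=0$ for $1\le i\le d+1$. This means $d\le-1$ for a nontrivial torus and $d\le1$ for a nontrivial connected semisimple group. Outside the classes in Theorem \ref{C}, we do not decide the single shift $d=\delta(p)-2$ in general.

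\subsection*{Related work}
The proof of Theorem \ref{A}(1) builds on the presymplectic adjunction and the non-degeneracy argument of \cite[\S2]{Par}. The closest later work is by Park--You \cite{PY}. They construct an adjunction for Hamiltonian categories, where the moment map is part of the data. They also obtain an adjoint for ordinary closed forms when $p$ is $B^2\GG_m\to\Spec(\C)$ and $d\le0$, and give non-Hamiltonian actions for $d=1$. In this case $\hO_{U,u}$ has graded pieces $\Sym^j(\C[-2])$, so $\delta(p)=2$. Thus Theorem \ref{C}(2) gives the same range, and shows that no adjoint exists beyond it.

The relation between moment maps and equivariant extensions of the symplectic class goes back to Atiyah--Bott \cite{AB}; the shifted version is in \cite{PY}. The stack $\tN$ is an algebraic analogue of the Hamiltonian covers of classical symplectic geometry \cite{MO}.

\subsection*{Notation and conventions}
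We work over $\C$ with $\infty$-categories and cohomological degrees. As in \cite{Par}, \emph{finitely presented} means geometric and locally of finite presentation. A derived Artin stack is \emph{of finite type} if it is locally almost of finite presentation over $\C$. We write $\sD^{\ge m}$ for complexes with no cohomology below degree $m$, and $|E|:=\Map(\C,E)$.

Unlike in \cite{Par}, $\DR(X/B)$ denotes the global sections of the Hodge-\emph{completed} de Rham complex. Its cohomology is $H^*(X/B)$, and we omit $B$ when it is a point. If $\LL_{X/B}$ exists, then
\[\Gr^j\DR(X/B)\simeq\Gamma(X,\Lambda^j\LL_{X/B})[-j]\]
by \cite[Thm.~2.6]{CS}. Closed $2$-forms are points $\theta$ of $|\Fil^2\DR(X/B)[d+2]|$, with de Rham class $[\theta]\in H^{d+2}(X/B)$. A subscript $/U$ denotes restriction to forms relative to $U$.

\section{De Rham classes}

This section compares $\DR(T/B)$ with $\DR(T/U)$. The main point is that the comparison can be made at closed points (Proposition \ref{detect}).

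\subsection{Basic properties}
Call a morphism of derived affine schemes a \emph{nilpotent embedding} if it is surjective on $\pi_0\O$ with nilpotent kernel. Call a morphism of derived stacks \emph{formally \'etale} if it has unique lifts along nilpotent embeddings. Such a morphism is admissible, with zero cotangent complex.

\begin{lemma}[Nil-invariance]\label{nil}
For a nilpotent embedding $T\to T'$ over a derived stack $B$, the map $\DR(T'/B)\to\DR(T/B)$ is an equivalence of unfiltered complexes.
\end{lemma}

This is known; see \cite{Bha}, \cite[\S6.1]{Par}, and \cite{QB}, where the route below is indicated. We give the proof because we need it without finiteness assumptions.

\begin{proof}
Both sides are limits over affine $S\to B$ and affine schemes over $T'\times_BS$. So we may work with rings $R\to A'\to A$. For a bounded above $R$-module $E$, put
\[\DR(A/R;E):=\varprojlim_kE\otimes_R\DR(A/R)/\Fil^k.\]
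We prove $\DR(A'/R;E)\simeq\DR(A/R;E)$ for all $R$ and $E$. The Katz--Oda filtration \cite[\S3]{GL} on the target is complete, with graded pieces $\DR(A/A';E\otimes_R\Lambda^j\LL_{A'/R}[-j])$. Hence, for a given $A'\to A$, it suffices to treat $R=A'$.

Suppose first that $\fib(A'\to A)$ is $1$-connective. Then $A$ is semi-free over $A'$ on generators of degree $\le-2$. The uncompleted de Rham complex of this model is equivalent to $A'$ by the Poincar\'e lemma, and its $\Fil^k$ is $k$-connective. The claim follows.

In general, $\DR(A/A';-)$ lowers connectivity by at most one. By the Postnikov filtration and nilpotence, we may assume that $E$ is an $A$-module. Then $\DR(A/A';E)\simeq\DR(A\otimes_{A'}A/A;E)$. This is $E$, by the first case applied to the multiplication $A\otimes_{A'}A\to A$.
\end{proof}

We use four further facts. In them all stacks are Artin of finite type, and $T$ is affine.
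\begin{enumerate}
\item[(F1)] For $T\to V'\to V$, we have $\DR(T/V)\simeq\Tot\,\DR(T/V'_\bullet)$, where $V'_\bullet$ is the \v{C}ech nerve of $V'\to V$. This is checked on graded pieces as in \cite[Cor.~2.7]{Bha}: the cofiber of $\LL_{T/V}\to\LL_{T/V'_\bullet}$ is the contractible cosimplicial object $\LL_{V'/V}|_T[1]^{\oplus(\bullet+1)}$.
\item[(F2)] For a closed embedding $T\hookrightarrow V$ of classical affine schemes, $\DR(T/V)$ is the completion $\hO_{V,T}$ of $\O(V)$ along $T$ \cite[Thm.~4.10]{Bha}.
\item[(F3)] If $V$ is classical, then $\DR(T/V)\in\sD^{\ge0}$. If $T$ is connected, then $H^0(T)=\C$ \cite[Lem.~6.1.2]{Par}.
\item[(F4)] If $\Gamma$ is a smooth affine variety mapping to $V$ through a point $v$, then
\[H^*(\Gamma/V)\simeq H^*(\hO_{V,v})\otimes H^*(\Gamma).\]
This is the K\"unneth formula. No completion is needed, since $\DR(\Gamma)$ has a finite Hodge filtration and finite-dimensional cohomology.
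\end{enumerate}

\subsection{Pointwise detection}
Let $p:U\to B$ be a morphism of derived Artin stacks of finite type. For $T\to U$, put
\[\N(T):=\fib\big(\DR(T/B)\to\DR(T/U)\big).\]

\begin{proposition}[Pointwise detection]\label{detect}
Suppose that $\N(\{u\})\in\sD^{\ge m}$ for all $u\in U(\C)$. For every derived affine $T\to U$ of finite type, we have $\N(T)\in\sD^{\ge m}$, and the map
\[H^m\N(T)\to\prod_{x\in T(\C)}H^m\N(\{x\})\]
is injective.
\end{proposition}

\begin{proof}
By Lemma \ref{nil}, we may assume that $T=\Spec(A)$ is reduced.

\medskip\noindent\emph{Step 1: Linearization.}
For $V=U,B$, the $A$-module $J^V_k:=\DR(T/T\times V)/\Fil^k$ is a finite extension of the complexes $\Sym^j(\LL_V|_T)$. It is therefore almost perfect. Put
\[E_k:=\fib(J^B_k\to J^U_k),\qquad\Psi(Q):=\varprojlim_kE_k\otimes_AQ.\]
By base change, $\Psi(A/\m_x)\simeq\N(\{x\})$.

Apply (F1) to $T\to T\times V\to V$. The terms of the \v{C}ech nerve are $T^{n+1}\times_T(T\times V)$. By (F2), $A_n:=\DR(T/T^{n+1})$ is a completion of $A^{\otimes(n+1)}$, so it is flat over $A$. Tensoring with an almost perfect complex commutes with limits of uniformly connective towers. The K\"unneth formula therefore shows that $\N(T)$ is the totalization of a cosimplicial complex with terms $\Psi(A_n)$, where $A_0=A$.

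\medskip\noindent\emph{Step 2: Coconnectivity.}
We claim that $\Psi(F\otimes_AQ)\in\sD^{\ge m}$ for $F$ flat and $Q$ finitely generated. Use noetherian induction on the support of $Q$. We may assume that $Q=\bar A$ is an integral quotient of $A$, with fraction field $K$. Put $\bar F:=F\otimes_A\bar A$ and $G:=\Psi(\bar F)$.

By induction, multiplication on $G$ by any nonzero $a\in\bar A$ has cone in $\sD^{\ge m}$. So $\tau^{<m}G$ is a complex of $K$-vector spaces. It follows that $G$ and $\RHom_{\bar A}(K,G)$ have the same cohomology in degrees $<m$. The flat module $K$ has finite projective dimension over $\bar A$ \cite[II.3.2]{RG}, and $E_k$ is almost perfect. Hence
\[\RHom_{\bar A}(K,G)\simeq\varprojlim_kE_k\otimes_A\RHom_{\bar A}(K,\bar F).\]
The last factor is a bounded complex of $K$-vector spaces in degrees $\ge0$. It thus suffices to show that the tower $H^i(E_k\otimes_AK)$ is pro-zero for $i<m$.

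Consider the countably many finitely generated modules $H^j(E_k\otimes_A\bar A)$ and the cokernels of their transition maps. Since $\C$ is uncountable, they are all free at some closed point $x$ of $\Spec(\bar A)$. The transition maps then have the same ranks over $K$ as at $x$. At $x$ the towers consist of finite-dimensional spaces and have limits $H^i\N(\{x\})$. They are therefore pro-zero for $i<m$, which proves the claim.

In particular, $\N(T)\in\sD^{\ge m}$ and $H^m\N(T)$ injects into $H^m\Psi(A)$.

\medskip\noindent\emph{Step 3: Injectivity.}
The map $A\to\prod_x\widehat A_x$ is faithfully flat, so its cokernel is flat. By Step 2, $H^m\Psi(A)$ injects into
\[H^m\Psi\Big(\prod_x\widehat A_x\Big)\simeq\prod_x\varprojlim_lH^m\Psi(A/\m_x^l).\]
The map $\N(T)\to\Psi(A/\m_x^l)$ factors through $\N(\Spec(A/\m_x^l))$, which is $\N(\{x\})$ by Lemma \ref{nil}. So a class vanishing at every $x$ is zero.
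\end{proof}

\section{Symplectic pushforwards}

Here we prove Theorem \ref{A}(1). We describe the presymplectic pushforward through the cover $\tN$ (\S\ref{ss:cover}), and then reduce its non-degeneracy to that of a cotangent bundle (\S\ref{ss:nd}).

\subsection{Admissible symplectic categories}\label{ss:cat}
Admissible morphisms are stable under base change. If $g$ is admissible, then $f$ is admissible if and only if $g\circ f$ is \cite[\S\S17.2.5, 17.3.7, 17.3.9]{Lur}. A geometric morphism is admissible exactly when its cotangent complex is perfect.

We treat closed and locked forms together. Let $\sQ_B$ be the $B$-stack $T\mapsto|(\DR(T/B)/\Fil^2)[d+2]|$. Define $\sZ_B\to\sQ_B$ as follows.
\begin{itemize}
\item In the closed case, $\sZ_B$ is $T\mapsto|\DR(T/B)[d+2]|$.
\item In the $w$-locked case, $\sZ_B:=B$, mapping to $\sQ_B$ by $w$.
\end{itemize}
Then $\sF_B:=\fib(\sZ_B\to\sQ_B)$ is the stack of closed, respectively $w$-locked, $2$-forms \cite[\S1.1]{Par}. In both cases $\sZ_B\to B$ is formally \'etale, by Lemma \ref{nil}. Over $U$ we use the function $w|_U$.

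Let $\pSymp_B$ be the category of spans of stacks over $\sF_B$. Its subcategory $\Symp^\ad_{B,d}$ consists of the admissible $B$-stacks with non-degenerate forms, and the Lagrangian correspondences whose apex is admissible over $B$. Asking for finite presentation instead gives $\Symp_{B,d}$.

For any $p:U\to B$, the pullback $p^*:\pSymp_B\to\pSymp_U$ has the right adjoint
\[p_*N:=N\times_{\sF_U}\sF_B|_U.\]
This is \cite[Prop.~2.1.1]{Par}, whose proof uses only the span $\sF_B\leftarrow\sF_B|_U\to\sF_U$. Morphisms $p^*M\dashrightarrow N$ and $M\dashrightarrow p_*N$ are both the same as stacks over
\begin{equation}\label{adj}
p^*M\times_{\sF_U}N\simeq M\times_{\sF_B}p_*N.
\end{equation}

\subsection{Hamiltonian covers}\label{ss:cover}
For the rest of this section $p$ is admissible. The \emph{Hamiltonian cover} of $N\in\pSymp_U$ is
\[\tN:=N\times_{\sZ_U}\sZ_B|_U.\]
It is formally \'etale over $N$. In the closed case it classifies lifts of the de Rham class of $N$ from $U$ to $B$. In the locked case $\tN=N$.

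Put $G:=\T^*_{U/B}[d]$, with canonical form $\omega$ over $B$. The Liouville form vanishes relative to $U$, which gives $\omega_{/U}\simeq0$.

\begin{lemma}[Tautological moment map]\label{moment}
There is a map $\mu:\tN\to\T^*_{U/B}[d+1]$ whose zero locus is $P:=p_*N$. The resulting action $a:G\times_UP\to P$ satisfies $G\times_UP\simeq P\times_{\tN}P$ and $a^*\theta_P\simeq\omega+\theta_P$. The last equivalence is compatible with the identifications of both sides with $\theta_N$ relative to $U$.
\end{lemma}

\begin{proof}
For affine $T\to U$, the map $\DR(T/B)\to\DR(T/U)$ is an equivalence on $\Gr^0$. On $\Gr^1$ its fiber is $\Gamma(T,\LL_{U/B})[-1]$; to see this, reduce to affine $B$ by descent and use the transitivity triangle. Thus
\[\fib(\sQ_B|_U\to\sQ_U)\simeq\T^*_{U/B}[d+1],\]
as in \cite[Lem.~2.3.2]{Par}.

A point of $\tN$ gives a point of $\sQ_B$ with a nullhomotopy of its image in $\sQ_U$. This defines $\mu$. A nullhomotopy of $\mu$ is a lift of that nullhomotopy to $\sQ_B$, which is a point of $P$. The loop group $G$ of $\T^*_{U/B}[d+1]$ acts by changing the lift by a $1$-form $\xi$. The closed $2$-form then changes by the image of $\xi$ under the connecting map $\Gr^1[-1]\to\Fil^2$, which is $d_{\DR}\xi$.
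\end{proof}

In particular, $P$ is admissible over $B$ whenever $N$ is admissible over $U$.

\subsection{Non-degeneracy}\label{ss:nd}
Let $r:Y\to X$ be a morphism of admissible $U$-stacks. A \emph{lifted form} on $r$ consists of closed $2$-forms $\theta_Y$ over $B$ and $\theta_X$ over $U$, with an equivalence $(\theta_Y)_{/U}\simeq r^*\theta_X$. Contraction gives a commutative square on $Y$,
\begin{equation}\label{sq}
\vcenter{\xymatrix{\TT_{Y/U}\ar[r]\ar[d]_{\theta_Y}&\TT_{X/U}\ar[d]^{\theta_X}\\ \LL_{Y/B}[d]\ar[r]&\LL_{Y/U}[d].}}
\end{equation}
Denote the map of horizontal fibers by
\[\gamma_Y:\TT_{Y/X}\to\LL_{U/B}[d]|_Y.\]
It is natural in $r$ and additive in the lifted form. Its definition does not need $\LL_{U/B}$ to be perfect.

\begin{lemma}[Key computation]\label{key}
For $N$ admissible over $U$ and $P=p_*N\to N$, the map $\gamma_P$ is an equivalence.
\end{lemma}

\begin{proof}
First consider the lifted form $(\omega,0)$ on $G\to U$. The form $\omega$ is non-degenerate, since cotangent bundles of stacks with perfect cotangent complex are symplectic \cite{CS}. Along the zero section we have $\TT_{G/B}\simeq\TT_{U/B}\oplus\TT_{G/U}$, and $\omega$ vanishes on both summands. Its off-diagonal entry $\gamma_G$ is therefore an equivalence there.

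Now restrict $a^*\theta_P\simeq\omega+\theta_P$ to the summand $\TT_{G/U}$ of $\TT_{G\times_UP/N}$, along the zero section $P\to G\times_UP$. Naturality and additivity give $\gamma_P\circ da\simeq\gamma_G$. The map $da:\TT_{G/U}\to\TT_{P/\tN}\simeq\TT_{P/N}$ is an equivalence by Lemma \ref{moment}.
\end{proof}

\begin{lemma}[Transfer of non-degeneracy]\label{transfer}
Given a lifted form on $Y\to X$, suppose that $\theta_X$ is non-degenerate and $\gamma_Y$ is an equivalence. Then:
\begin{enumerate}
\item $\theta_Y$ is non-degenerate;
\item an isotropic morphism $D\to Y$, with $D$ admissible, is Lagrangian over $B$ if and only if $D\to X$ is Lagrangian over $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Contraction with $\theta_Y$ maps the filtration $\TT_{Y/X}\to\TT_{Y/U}\to\TT_{Y/B}$ to the filtration $\LL_{U/B}[d]\to\LL_{X/B}[d]\to\LL_{Y/B}[d]$. The graded maps are $\gamma_Y$, $\theta_X$ and, up to sign, the transpose of $\gamma_Y$.

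(2) We follow \cite[Lem.~2.4.4]{Par}. Consider the diagram
\[\xymatrix@R-.6pc{
\TT_{D/U}\ar[r]\ar[d]&\TT_{Y/U}\ar[r]\ar[d]&\TT_{X/U}\simeq\LL_{X/U}[d]\ar[d]\\
\TT_{D/B}\ar[r]\ar[d]&\TT_{Y/B}\simeq\LL_{Y/B}[d]\ar[r]\ar[d]&\LL_{Y/U}[d]\ar[d]\\
0\ar[r]&\LL_{D/B}[d]\ar[r]&\LL_{D/U}[d].}\]
The upper left and lower right squares are cartesian by transitivity. The upper right square is \eqref{sq}, so it is cartesian too. Hence the outer square is cartesian if and only if the lower left one is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(1)]
Let $N\in\Symp^\ad_{U,d}$. By the three lemmas, $P=p_*N$ lies in $\Symp^\ad_{B,d}$. For $M\in\Symp^\ad_{B,d}$, the map $M\times_BP\to p^*M\times_UN$ carries the lifted form $(\theta_P-\theta_M,\theta_N-p^*\theta_M)$. Its map $\gamma$ is the pullback of $\gamma_P$.

Let $D$ be a stack over \eqref{adj}. It is admissible over $B$ if and only if it is admissible over $U$. In that case Lemma \ref{transfer}(2) shows that $D:M\dashrightarrow P$ is Lagrangian if and only if $D:p^*M\dashrightarrow N$ is. So the presymplectic adjunction restricts to the admissible symplectic categories. In the locked case the formula for $p_*$ is that of \cite{Par}.
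\end{proof}

\section{Obstructions to adjoints}

This section proves the negative statements. We show that any adjoint of $p^*$ provides compatible lifts of points of the presymplectic pushforward (\S\ref{ss:test}). These lifts force finiteness (\S\ref{ss:perf}) and algebraicity (\S\ref{ss:leaves}). From now on all forms are closed, with no locking.

\subsection{Test correspondences}\label{ss:test}
Let $X$ be a finitely presented stack over a base $S$, with a possibly degenerate closed $2$-form $\theta_X$. Its magnetic cotangent bundle is
\[X^\dagger:=(\T^*_{X/S}[d],\ \omega+\theta_X).\]
For a finitely presented presymplectic correspondence $Z:X\dashrightarrow Y$, let $Z^\dagger$ be the total space over $Z$ of $(\LL_{X/S}\times_{\LL_{Z/S}}\LL_{Y/S})[d]$. The two Liouville forms agree on $Z^\dagger$. Adding the given equivalence $\theta_X|_Z\simeq\theta_Y|_Z$, we obtain $Z^\dagger:X^\dagger\dashrightarrow Y^\dagger$.

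\begin{lemma}[Magnetic cotangents]\label{magnetic}
The stack $X^\dagger$ is symplectic and $Z^\dagger$ is Lagrangian. The construction commutes with base change and composition, compatibly with zero sections.
\end{lemma}

\begin{proof}
For zero twisting forms, non-degeneracy is proved in \cite{Cal,CS}. Multiply the twisting data by a parameter $r\in\AA^1$. The non-degenerate locus in $X^\dagger\times\AA^1$, or in $Z^\dagger\times\AA^1$, is open and contains $r=0$. It is invariant under simultaneous scaling of $r$ and of the fibers. So it is everything.

Base change is clear. For $Z':Y\dashrightarrow W$ and $Z'':=Z\times_YZ'$, we have $\LL_Y\simeq\LL_Z\times_{\LL_{Z''}}\LL_{Z'}$ on $Z''$. Therefore
\[\LL_X\times_{\LL_Z}\LL_Y\times_{\LL_{Z'}}\LL_W\simeq\LL_X\times_{\LL_{Z''}}\LL_W.\]
Under this equivalence, the identifications of Liouville forms and of twisting forms concatenate.
\end{proof}

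Suppose that $p^*$ has a right adjoint, either on $\Symp$ or on $\Symp^\ad$. Fix $X$ as above over $U$. Let $R$ be the value of the adjoint on $X^\dagger$, and $C:p^*R\dashrightarrow X^\dagger$ the counit. By \eqref{adj}, $C$ maps to the presymplectic pushforward $p_*X^\dagger$.

\begin{proposition}[Natural lifts]\label{lifts}
Let $V$ be finitely presented over $B$ with a closed $2$-form. Every finitely presented presymplectic correspondence $Z:p^*V\dashrightarrow X$ determines, up to homotopy, a morphism
\[c_Z:Z^\dagger\to C\quad\text{over }p_*X^\dagger.\]
If $E:V'\dashrightarrow V$ is finitely presented and $Z'=Z\circ p^*E$, then $c_{Z'}$ is homotopic over $p_*X^\dagger$ to the composite of the projection $Z'^\dagger\to Z^\dagger$ with $c_Z$.
\end{proposition}

\begin{proof}
By adjunction, there is a contractible space of pairs consisting of a Lagrangian correspondence $L:V^\dagger\dashrightarrow R$ and an equivalence $Z^\dagger\simeq L\times_RC$ of correspondences. Let $c_Z$ be the projection to $C$. By Lemma \ref{magnetic}, the pair belonging to $Z'$ is obtained by composing with $E^\dagger$.
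\end{proof}

A morphism $y:T\to p_*X$ is a morphism $T\to X$ together with a lift $\theta_y$ of $\theta_X|_T$ to a closed $2$-form over $B$.

\begin{corollary}[Lifting points]\label{points}
In the setting of Theorem \ref{B}, suppose that $p^*$ has an adjoint on $\Symp$. Then there are a derived Artin stack $C\to X$ of finite type and a class $\kappa\in H^{d+2}(C/B)$, with $\kappa_{/U}=[\theta_X]|_C$, with the following property. Each $y:T\to p_*X$, with $T$ finitely presented over $U$, determines a morphism $\sigma(y):T\to C$ over $X$ such that
\[\sigma(y)^*\kappa=[\theta_y],\qquad\sigma(y\circ g)\simeq\sigma(y)\circ g\ \text{ over }X,\]
for every morphism $g:T'\to T$ of finitely presented $U$-stacks.
\end{corollary}

\begin{proof}
Take $\kappa:=[\theta_R]|_C$, and note that $[\omega]=0$. Apply Proposition \ref{lifts} to $V=(T,\theta_y)$ and $Z=T$, and restrict $c_Z$ to the zero section. The last assertion is the case $E=T'$.
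\end{proof}

\subsection{Perfectness}\label{ss:perf}
We first apply the natural lifts to finitely presented approximations of $U$.

\begin{proof}[Proof of Theorem \ref{A}(2)]
Pullback along a smooth morphism $U'\to U$ has an adjoint by part (1), and perfectness is smooth-local. So we may assume that $U$ is affine and maps to an affine scheme $B'$ smooth over $B$. Write $U=\varprojlim V_i$ as a cofiltered limit of finitely presented affine $B'$-schemes. Then $\LL:=\LL_{U/B}$ is the filtered colimit of the perfect complexes $\LL_i:=\LL_{V_i/B}|_U$. Denote the structure maps by $\iota_i:\LL_i\to\LL$ and $\iota_{ij}:\LL_i\to\LL_j$.

Take $X=U$, with all twisting forms zero. Let $Z_i:p^*V_i\dashrightarrow U$ be the graph of $U\to V_i$, so that $Z_i^\dagger$ is the total space of $\LL_i[d]$. The lifted form on $Z_i^\dagger\to U$ is the differential of the Liouville form of $V_i$. By the Leibniz rule its map $\gamma$ is $\iota_i[d]$, up to a universal sign which we absorb into $\gamma$.

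Let $K_i$ be the pullback of the perfect complex $\TT_{C/U}[-d]$ along $c_{Z_i}$ and the zero section. The derivative of $c_{Z_i}$ and the map $\gamma_C$ give
\[\LL_i\xrightarrow{\phi_i}K_i\xrightarrow{\psi_i}\LL,\qquad\psi_i\phi_i=\iota_i,\]
in the homotopy category. For $j\ge i$, apply Proposition \ref{lifts} to $E=V_j:V_i\dashrightarrow V_j$. We obtain an equivalence $g_{ij}:K_i\simeq K_j$ with
\[g_{ij}\phi_i=\phi_j\iota_{ij},\qquad\psi_jg_{ij}=\psi_i.\]
Since the $K_i$ are compact, it follows that for some $i$ we can write $\psi_i=\iota_i\psi'$. Put $\epsilon:=\psi'\phi_i$, so that $\iota_i\epsilon=\iota_i$.

Let $f$ be a map from a perfect complex to $\LL_i$ with $\iota_if=0$. Then $\iota_{ij}f=0$ for some $j$. Hence $\phi_if=0$ and $\epsilon f=0$. Taking $f=1-\epsilon$ shows that $\epsilon$ is idempotent. Its image $L'$ is perfect, and the same observation shows that $L'\to\LL$ is injective on cohomology. It is also surjective, since every $\iota_j$ with $j\ge i$ factors through $\psi_i$, and hence through $\iota_i\epsilon$. Thus $\LL\simeq L'$.
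\end{proof}

\subsection{Transcendental leaves}\label{ss:leaves}
We now apply Corollary \ref{points} to formal curves that cannot be algebraized. Put $\Delta_k:=\Spec(\C[t]/t^k)$.

\begin{lemma}[Spreading out]\label{spread}
Let $e$ be a Zariski dense formal curve in a smooth connected affine variety $\Gamma$, with truncations $e_k:\Delta_k\to\Gamma$. Let $C\to\Gamma$ be a derived Artin stack of finite type. Suppose that each $e_k$ lifts to $C$, always through the same point $c\in C(\C)$. Then some integral affine variety $W\to C$ passes through $c$ and dominates $\Gamma$. In particular, some nonempty affine \'etale $\Gamma'\to\Gamma$ lifts to $C$.
\end{lemma}

\begin{proof}
Choose a pointed smooth affine chart $W_0$ of the classical truncation of $C$ at $c$, all of whose irreducible components contain the base point. By smoothness, every $e_k$ lifts to $W_0$. If no component dominated $\Gamma$, a nonzero function on $\Gamma$ would vanish on $W_0$, and hence on $e$. This contradicts density. The last assertion follows from generic smoothness.
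\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(2)]
Suppose that an adjoint exists. Fix $u\in U(\C)$, put $b:=p(u)$, and let $i\le d+1$. We show that $H^i(\hO_{B,b})\to H^i(\hO_{U,u})$ is bijective.

\medskip\noindent\emph{Step 1: Test data.}
Put $n:=d+2-i\ge1$. Choose $\lambda_0=1,\lambda_1,\dots,\lambda_n\in\C$ linearly independent over $\Q$, and set
\[\Gamma:=\GG_m^{n+1},\qquad\nu:=\bigwedge_{j=1}^n(d\log x_j-\lambda_j\,d\log x_0),\qquad e(t):=(\exp(\lambda_jt))_{0\le j\le n}.\]
The formal curve $e$ is Zariski dense, because distinct exponentials are linearly independent. We have $e^*\nu=0$, so $e_k^*\nu$ is null in $\Fil^1\DR(\Delta_k)[n]$. On every nonempty affine \'etale $\Gamma'\to\Gamma$, the form $\nu$ is nonzero and logarithmic at infinity. Hence $[\nu]\ne0$ in $H^n(\Gamma')$ by \cite[3.2.13--14]{Del}.

Let $S\to U$ be the derived zero locus of generators of a maximal ideal above $u$ in a smooth affine chart. It is finitely presented over $U$, and its reduction is $\{u\}$. By Lemma \ref{nil}, $\DR(S/U)\simeq\hO_{U,u}$ and $\DR(S/B)\simeq\hO_{B,b}$.

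\medskip\noindent\emph{Step 2: Surjectivity.}
Let $a\in H^i(\hO_{U,u})$. We arrange that $a$ lifts to $\Fil^1\DR(S/U)$. This is automatic for $i>0$. For $i\le0$, subtract a constant if $i=0$ so that $a$ vanishes at $u$, and replace $S$ by the derived zero locus of the shifted function $a|_S$.

Then $a\nu$ is a $d$-shifted closed $2$-form on $X:=S\times\Gamma$ over $U$. A nullhomotopy of $e_k^*\nu$ trivializes it on $S\times\Delta_k$. This gives
\[y_k:S\times\Delta_k\to p_*X,\qquad\theta_{y_k}=0.\]
Since $\Fil^1\DR(\Delta_1)=0$, all $y_k$ restrict to $y_1$. So the maps $\sigma(y_k)|_{\Delta_k}$ lift $e_k$ to $C$ through a single point.

By Lemma \ref{spread}, some $\Gamma'$ lifts to $C$. Being reduced, it maps to $S$ through the point $u$. The class $\kappa|_{\Gamma'}\in H^{d+2}(\Gamma'/B)$ maps to $a\otimes[\nu]\in H^{d+2}(\Gamma'/U)$. Since $[\nu]\ne0$, fact (F4) shows that $a$ comes from $H^i(\hO_{B,b})$.

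\medskip\noindent\emph{Step 3: Injectivity.}
Let $a\in H^i(\hO_{B,b})$ be in the kernel. The complexes $\DR(S/B)$ and $\DR(S/U)$ have the same $\Gr^0$. So $a$ lifts to a class $\tilde a$ in
\[\N(S)\simeq\fib\big(\Fil^1\DR(S/B)\to\Fil^1\DR(S/U)\big).\]
Take $X=U$ with the zero form. The product $\tilde a\nu$ defines $y:S\times\Gamma\to p_*U$ with $[\theta_y]=a\otimes[\nu]$. On each $S\times\Delta_k$, the map $y$ is equivalent to the pullback of the zero map $S\to p_*U$.

Consequently $\sigma(y)$ induces a map $\Gamma\to C_u:=C\times_U\{u\}$ whose restriction to each $\Delta_k$ is constant, with value a fixed point $c$. Thus each $e_k$ lifts to $I:=\Gamma\times_{C_u}\{c\}$. Composing the lifts with automorphisms of $c$, we may assume that they pass through one point of $I$.

By Lemma \ref{spread}, $\sigma(y)$ is constant on some $\Gamma'$. Hence $a\otimes[\nu]=\sigma(y)^*\kappa|_{\Gamma'}$ lies in $H^*(\hO_{B,b})\otimes H^0(\Gamma')$. Since $n\ge1$, we get $a=0$.
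\end{proof}

A variant of this argument applies at the critical shift.

\begin{proposition}[Intermediate images]\label{intermediate}
Let $p:U\to B$ be a morphism of smooth connected varieties which is neither dominant nor constant. Then $p^*:\Symp_{B,-2}\to\Symp_{U,-2}$ has no adjoint.
\end{proposition}

\begin{proof}
Choose a smooth connected affine curve $\Gamma\subseteq U$ which is not contracted and maps into an affine open $B_0\subseteq B$. Fix $u\in\Gamma$ and put $b:=p(u)$. Choose $g,x\in\O(B_0)$ such that $g\ne0$, $p^*g=0$, $x(b)=0$, and $x$ is nonconstant on $\Gamma$. Identify $\Delta_k$ with the infinitesimal neighborhoods of $u$ in $\Gamma$.

The function $g$ defines a class in the fiber of $\Fil^1\DR(\Gamma/B)\to\Fil^1\DR(\Gamma/U)$. Multiply it by $g\in\Fil^1\DR(\Gamma/B)$, restrict to $\Delta_k$, and multiply by $\exp(x)\in\hO_{B,b}=H^0(\Delta_k/B)$. This gives compatible maps $y_k:\Delta_k\to p_*U$ with
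\[[\theta_{y_k}]=f:=g^2\exp(x).\]

Suppose that an adjoint exists. Apply Corollary \ref{points} with $X=U$, and Lemma \ref{spread} to $C\times_U\Gamma$. Taking a curve in $W$, we find a smooth connected affine pointed curve $(\Sigma,s)\to C$, nonconstant over $\Gamma$, such that $\kappa|_s=f$.

By (F2), the image of $\kappa$ in $H^0(\Sigma/\Sigma\times B_0)$ is a function $\Phi$ on the completion of $\Sigma\times B_0$ along the graph. By functoriality, its expansion at $(s,b)$ is $f$. Choose a differential operator $D$ on $B_0$ with $(Df)(b)\ne0$. Then $Df=h\exp(x)$, with $h$ regular and $h(b)\ne0$. The restriction of $D\Phi$ to the graph is a regular function on $\Sigma$ with expansion $h\exp(x)$ at $s$.

So $dx=d\log F$ for a rational function $F$ on $\Sigma$. This is impossible, since $dx$ has a pole of order at least two on the compactification of $\Sigma$.
\end{proof}

\section{Pushforwards of Artin stacks}

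It remains to prove the existence statements in Theorems \ref{B} and \ref{C}. We do so by algebraizing the Hamiltonian cover. Throughout, $p$ is as in Theorem \ref{B}.

\subsection{Below the critical shift}
Only the points of $\tN$ with values in schemes of finite type matter.

\begin{lemma}[Algebraic covers]\label{algebraic}
Suppose that for every $N\in\Symp_{U,d}$ there are an \'etale morphism of derived Artin stacks $N'\to N$ and a lift $N'\to\tN$ which is an equivalence on derived affine schemes of finite type. Then $p^*$ has an adjoint on $\Symp$.
\end{lemma}

\begin{proof}
The stack $P':=N'\times_{\tN}p_*N$ is the zero locus of $\mu|_{N'}$, so it is finitely presented over $B$. It is formally \'etale over $p_*N$. Hence it is symplectic, and a correspondence to $P'$ is Lagrangian exactly when the induced correspondence to $p_*N$ is.

A derived Artin stack of finite type is a colimit of derived affine schemes of finite type. It therefore has the same maps to $P'$ as to $p_*N$. By Theorem \ref{A}(1), $P'$ represents $M\mapsto\Map_{\Symp_{U,d}}(p^*M,N)$.
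\end{proof}

For $T\to U$ and $\alpha\in H^{d+2}(T/U)$, let $\Lift(\alpha)\subseteq T(\C)$ be the set of points $x$ at which $\alpha|_x$ comes from $H^{d+2}(\{x\}/B)$.

\begin{proposition}[Openness criterion]\label{open}
Assume the following.
\begin{enumerate}
\item[(A1)] For all $u$, the map $H^i(\hO_{B,p(u)})\to H^i(\hO_{U,u})$ is bijective for $i\le d+1$ and injective for $i=d+2$.
\item[(A2)] The set $\Lift(\alpha)$ is Zariski open, for every reduced affine $T\to U$ of finite type and every $\alpha$.
\end{enumerate}
Then $p^*$ has an adjoint on $\Symp$.
\end{proposition}

\begin{proof}
Condition (A1) says that $\N(\{u\})\in\sD^{\ge d+3}$. Let $T\to N$ be affine of finite type. Its lifts to $\tN$ are the nullhomotopies of the image of $[\theta_N]$ in $\N(T)[d+3]$. By Proposition \ref{detect}, the space of lifts is contractible if $T(\C)$ maps into $\Lift([\theta_N])$, and empty otherwise. By (A2), this set defines an open substack $N'\subseteq N$. It satisfies the hypothesis of Lemma \ref{algebraic}.
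\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(1)]
Condition (A1) holds, and $\Lift(\alpha)=T(\C)$ for all $\alpha$.
\end{proof}

In this range $N'=N$, so the pushforward is the zero locus of a canonical moment map on $N$ itself.

\subsection{The critical shift}
We treat the three classes of Theorem \ref{C} in turn. For classical stacks, (F3) gives $\delta(p)\ge0$. For classical schemes, $\delta(p)=\infty$ if $p$ is \'etale, and $\delta(p)=0$ otherwise.

\begin{proof}[Proof of Theorem \ref{C}(1)]
By Theorem \ref{B}, only existence for $d=-2$ remains. By flatness, the \v{C}ech nerve of $p$ is classical. So (F1) and (F3) give an exact sequence
\[0\to\ H^0(\{x\}/B)\to H^0(\{x\}/U)\xrightarrow{\ \partial\ }H^0(\{x\}/V),\qquad V:=U\times_BU.\]
This proves (A1). It also identifies $\Lift(\alpha)$ with the set of points where $\beta:=\partial\alpha\in H^0(T/V)$ vanishes.

Openness is \'etale-local on $T$, so we may lift $T$ to a smooth affine chart $V_0\to V$. By (F1)--(F3), $H^0(T/V)$ injects into the noetherian ring $\hO_{T\times V_0,T}$. If $\beta|_x=0$, then $\beta$ vanishes in the completed local ring of this ring at $x$. By Krull's theorem, it is killed by an element which is nonzero at $x$. Hence $\beta$ vanishes on a neighborhood of $x$ in $T$, which proves (A2).
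\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
Only $d=\delta(p)-2$ remains. Condition (A1) holds because $\C\to\hO_{BG,u}$ is split. The set $\Lift(\alpha)$ is the vanishing locus of the image of $\alpha$ in $H^{d+3}\N(T)$.

Let $\Gamma\to T$ be a smooth connected affine curve on which the map to $BG$ is trivial. By (F4), $H^{d+3}\N(\Gamma)\simeq H^{d+3}\N(\{u\})$. So our class vanishes either everywhere or nowhere on $\Gamma$. Maps to $BG$ are \'etale-locally trivial, so any two points of a connected component of $T$ are joined by a chain of such curves. Thus $\Lift(\alpha)$ is a union of components, and (A2) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(3)]
By Theorem \ref{B} and Proposition \ref{intermediate}, it remains to construct the adjoint when $d=-2$ and $p$ is constant or dominant.

\medskip\noindent\emph{Step 1: Constant morphisms.}
Factor $p$ as $U\to\{b\}\to B$. The first map is covered by part (1), so we may assume that $U=\{b\}$. For a connected affine $T$ of finite type, the K\"unneth formula gives
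\[\DR(T/B)\simeq\varprojlim_k\DR(T)\otimes\O_B/\m_b^k.\]
By (F3), the map $|\DR(T/B)|\to|\DR(T)|$ is the split surjection of sets $\hO_{B,b}\to\C$. So Lemma \ref{algebraic} applies, with $N'$ a disjoint union of copies of $N$ indexed by the maximal ideal of $\hO_{B,b}$.

\medskip\noindent\emph{Step 2: Dominant morphisms.}
We check (A1) and (A2), using Cramer's rule as in the study of composite functions \cite{Gla}. The question is local, so let $U,B$ be affine and let $y_1,\dots,y_n$ be \'etale coordinates on $B$. Replacing $U$ by $U\times\AA^r$ and $\alpha$ by its pullback does not change $\Lift(\alpha)$. We may therefore assume that $T$ is closed in $U$. By (F2), $\alpha$ is then an element of the regular noetherian ring $\Lambda:=\hO_{U,T}$.

Since $p$ is dominant, some $n\times n$ Jacobian minor $J$ is nonzero. On $U[1/J]$ there are vector fields $\xi_1,\dots,\xi_n$ with $\xi_i(y_j)=\delta_{ij}$. For a word $I$ in $\{1,\dots,n\}$ and $f\in\hO_{B,b}$, we have $\xi_Ip^*f=p^*\partial_If$. So $p^*f=0$ forces all Taylor coefficients of $f$ to vanish. This is (A1).

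We claim that $x\in\Lift(\alpha)$ if and only if, for every word $I$:
\begin{enumerate}
\item[(i)] $\xi_I\alpha\in\Lambda[1/J]$ is regular at $x$;
\item[(ii)] $d(\xi_I\alpha)=\sum_i(\xi_i\xi_I\alpha)\,dy_i$ holds at $x$.
\end{enumerate}
By faithful flatness, both conditions can be tested in $\hO_{U,x}[1/J]$. They are clearly necessary.

Conversely, assume them. Differentiating (ii) shows that $\xi_I\alpha$ is symmetric in the letters of $I$. So there is $f\in\hO_{B,p(x)}$ with $(\partial_If)(p(x))=(\xi_I\alpha)(x)$ for all $I$. The difference $v:=\alpha-p^*f$ also satisfies (i) and (ii), and all $\xi_Iv$ lie in $\m_x$. If they all lie in $\m_x^k$, then (ii) shows that they all lie in $\m_x^{k+1}$. Hence $v=0$, which proves the claim.

Since $\Lambda$ is normal, (i) holds for all $I$ exactly outside a union of irreducible components of $\{J=0\}\subseteq\Spec(\Lambda)$. Since the connected components of $\Spec(\Lambda)$ are integral, (ii) depends only on the component containing $x$. Thus $\Lift(\alpha)$ is open, and Proposition \ref{open} applies.
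\end{proof}

\end{document}
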